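\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ran}{\operatorname{ran}}

\begin{document}

\title{A Tits-type alternative for compact perturbations of the identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study finitely generated groups of operators of the form identity plus compact which act irreducibly on an infinite-dimensional Banach space. If some element has an eigenvalue off the unit circle, we prove that the group contains a free subgroup of rank two. Otherwise the group preserves an inner product on a dense subspace, and is uniformly dense in the unitary, orthogonal, special orthogonal or symplectic group of compact perturbations of the identity. It follows that a finitely generated group of compact perturbations of the identity which satisfies a law has a triangularizable subgroup of finite index, and that only Hilbert spaces carry bounded irreducible groups of this kind.
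\end{abstract}

\keywords{Invariant subspaces, spectrum, compact operators, Tits alternative, groups of isometries}
\subjclass[2020]{Primary 47A15, 47D03; Secondary 20E05, 22E65, 46B04}

\maketitle

\section{Introduction}

For groups of complex matrices, the existence of a triangular form is well understood. Kolchin showed that a group of unipotent matrices is triangularizable. By the theorem of Lie, Kolchin and Mal'cev, a solvable group has a triangularizable subgroup of finite index (see \cite{weh}). Finally, Tits \cite{tits} proved that the only obstruction to the existence of such a subgroup is a free subgroup of rank two.

Much of the parallel theory for semigroups and non-associative algebras has been carried over to compact operators. Turovskii \cite{tur} extended Levitzki's theorem, Shulman and Turovskii \cite{st} extended Engel's theorem, and Radjavi \cite{rad} triangularized semigroups with sublinear spectrum. Kennedy and Radjavi \cite{kr} then showed that sublinearity of the spectrum makes a Lie or Jordan algebra of compact operators triangularizable, and that submultiplicativity makes it reducible. In infinite dimensions a compact operator is never invertible, and the groups which belong to this theory are the following ones.

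\begin{defn}
For a complex Banach space $\X$, let $\G(\X)$ be the group of invertible operators $I+K$ with $K$ compact. A subset of $\G(\X)$ has \emph{unimodular spectrum} if the spectrum of each of its elements lies in the unit circle.

For an infinite-dimensional Hilbert space $\Hi$, let $\U(\Hi)$ be the group of unitary operators in $\G(\Hi)$. If $J$ is an antiunitary operator with $J^2=I$ (resp.\ $J^2=-I$), the elements of $\U(\Hi)$ commuting with $J$ form the \emph{orthogonal} (resp.\ \emph{symplectic}) group. These three groups, together with the identity component of the orthogonal group, which has index two, will be called \emph{classical}.
\end{defn}

\begin{rem*}
Invertible operators of the form scalar plus compact can be rescaled into $\G(\X)$ without changing their invariant subspaces, so nothing is lost by taking the scalar to be $1$.
\end{rem*}

The next example shows that finite generation will be a necessary hypothesis, and that it does not lead back to finite dimensions.

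\begin{example}\label{ex}
The signed permutations of finite support form a bounded irreducible subgroup of $\G(\ell^p)$ for $1\le p<\infty$. This group is locally finite, so it has no free subgroup of rank two.

On $\ell^2$, let $ae_n=e^{i/n}e_n$, and let $b$ be the reflection in a vector with no zero coordinate. A closed subspace invariant under $a$ is spanned by basis vectors, so the group generated by $a$ and $b$ is irreducible. We will see that it is uniformly dense in $\U(\ell^2)$.
\end{example}

Earlier work on subgroups of $\G(\X)$ has mostly required the perturbations to be small. Trace arguments give Kolchin's theorem when they lie in a Schatten class \cite{nrr,rr}. When they have finite rank, there is an extensive algebraic theory (see \cite{hall}), and Ferenczi and Rosendal \cite{fr} analyzed bounded groups of this kind on Banach spaces. A finitely generated group of finite-rank perturbations is, however, essentially a matrix group. For arbitrary compact perturbations there is no trace or determinant, and a group has no linear structure from which to extract finite-rank operators.

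Our main result, Theorem \ref{thm:main}, is a dichotomy for a finitely generated irreducible subgroup $G$ of $\G(\X)$, where $\X$ is infinite-dimensional. If $G$ does not have unimodular spectrum, then it contains a free subgroup of rank two. If it does, then it preserves an inner product on a dense subspace, and is uniformly dense in a classical group on the completion. The second statement has no counterpart for matrices, where finite groups and all irreducible representations of compact Lie groups occur.

From this we obtain an alternative for an arbitrary finitely generated subgroup of $\G(\X)$ (Theorem \ref{thm:alt}): it has a triangularizable subgroup of finite index, or it contains a free subgroup of rank two, or it maps onto a dense subgroup of a classical group. We do not know whether the third case can occur without the second, and to this extent the result falls short of a literal extension of Tits' theorem. It does extend the Lie--Kolchin--Mal'cev theorem to finitely generated groups satisfying any law, and it gives group versions of the theorems of \cite{kr}.

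We begin by showing, with the help of subharmonic functions, that an irreducible group with unimodular spectrum acts isometrically on a suitable Banach space. Next we show that the closure of a finitely generated irreducible group of isometries has a large Lie algebra. We then construct free subgroups in the remaining case, and finish with the applications to triangularization.

\section{Preliminaries}

All spaces are complex unless stated otherwise. We write $\sigma(a)$ and $r(a)$ for the spectrum and spectral radius of an operator $a$, and $P_\mu$ for its Riesz projection at an isolated point $\mu$ of $\sigma(a)$. For a functional $\eta$ we abbreviate $\eta\circ a$ to $\eta a$. Closures of sets of operators are taken in the uniform topology.

A family of operators is \emph{irreducible} if it has no nontrivial closed invariant subspace. A chain of closed subspaces is \emph{complete} if it contains $0$ and $\X$ and is closed under intersections and closed spans; its \emph{gaps} are the quotients of adjacent members. A family is \emph{triangularizable} if it leaves invariant a complete chain whose gaps are one-dimensional.

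We use some standard spectral theory freely (see \cite{aup}). The spectrum is continuous on the algebra of operators of the form scalar plus compact. If $F$ is a holomorphic operator-valued function, then $\log r(F)$ is subharmonic (Vesentini's theorem). If $\Theta$ is invertible and has countable spectrum, then by Runge's theorem $\Theta^{-1}$ and the Riesz projections of $\Theta$ are limits of polynomials in $\Theta$. In particular,
\begin{equation}\label{eq:runge}
\text{a closed subspace containing $\Theta^n\xi$ for all large $n$ contains $\xi$.}
\end{equation}
This applies to elements of $\G(\X)$ and to their projective tensor products, since the spectrum of a tensor product lies in the product of the spectra.

We require four deeper results. The first is from \cite{lom} (see also \cite{rr}), and the second is from \cite{tur}.

\begin{thm}[Lomonosov]\label{thm:lom}
An irreducible algebra of operators containing a nonzero compact operator is strongly dense in the algebra of all bounded operators.
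\end{thm}

Thus, if $G$ is an irreducible subgroup of $\G(\X)$, then only scalars commute with $G$. If $T\neq0$ has finite rank, then $\tr(Tg)\ne0$ for some $g\in G$. If $P$ is a finite-rank idempotent, then $PGP$ spans all operators on $\ran P$.

\begin{thm}[Turovskii]\label{thm:tur}
A semigroup of compact quasinilpotent operators is triangularizable.
\end{thm}

The third is a special case of the generalized Berger--Wang formula \cite{st,mor}.

\begin{thm}\label{thm:bw}
Let $S\subseteq\G(\X)$ be a semigroup with $r(s)\le1$ for all $s\in S$. Then for every finite set $M\subseteq S$,
\[
\limsup_{n\to\infty}\ \max_{s_1,\dots,s_n\in M}\|s_1\cdots s_n\|^{1/n}\le1.
\]
\end{thm}

The fourth is the classification of irreducible finitary Lie algebras \cite{bar,bs}.

\begin{thm}[Baranov]\label{thm:bar}
Let $\mathcal L$ be a complex Lie algebra of finite-rank linear maps on an infinite-dimensional vector space $V$, with no nontrivial invariant linear subspace. Then one of the following holds.
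\begin{enumerate}
\item For some space $\Pi$ of functionals separating the points of $V$, the algebra $\mathcal L$ is $V\otimes\Pi$ or its subalgebra of elements of trace zero.
\item $\mathcal L$ consists of all finite-rank maps which are skew with respect to a nondegenerate symmetric or alternating bilinear form.
\end{enumerate}
\end{thm}

The next lemma collects some well-known facts about isometries.

\begin{lem}\label{lem:iso}
Let $a$ be an invertible isometry of a Banach space.
\begin{enumerate}
\item For each $\varepsilon>0$ there is $\delta>0$, depending only on $\varepsilon$, such that $r(a-I)<\delta$ implies $\|a-I\|<\varepsilon$.
\item If $\mu$ is isolated in $\sigma(a)$, then $aP_\mu=\mu P_\mu$ and $\|P_\mu\|=1$.
\item If $\sigma(a)$ has no limit point other than $1$, then $a-I$ is a limit of linear combinations of the $P_\mu$ with $\mu\ne1$.
\end{enumerate}
\end{lem}

\begin{proof}
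For $f$ in the algebra of absolutely convergent Fourier series we have $\|f(a)\|\le\|f\|$, and $f(a)=0$ if $f$ vanishes near $\sigma(a)$. By Wiener's lemma, $z-1$ is a limit in this algebra of functions $f$ vanishing near $1$ (see \cite{kat}). This gives (1). Applying (1) to $\mu^{-1}a$ on $\ran P_\mu$ gives $aP_\mu=\mu P_\mu$. Hence $P_\mu=\lim_{t\downarrow1}(t-1)\mu(t\mu-a)^{-1}$, which has norm at most $1$. In (3), each $f$ vanishing near $1$ satisfies $f(a)=\sum_{\mu\neq1}f(\mu)P_\mu$, a finite sum.
\end{proof}

Finite generation will enter mostly through the following lemma, which excludes the behaviour of the signed permutations in Example \ref{ex}.

\begin{lem}\label{lem:prim}
Let $G$ be a finitely generated irreducible subgroup of $\G(\X)$, with $\X$ infinite-dimensional. Suppose that $G$ acts on a nonempty set $C$, and that linear subspaces $X_c\subseteq\X$ and $W_c\subseteq\X^*$, for $c\in C$, satisfy $gX_c=X_{gc}$ and $W_cg^{-1}=W_{gc}$. If $W_c$ annihilates $X_{c'}$ precisely when $c\ne c'$, then $C$ has only one element.
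\end{lem}

\begin{proof}
By irreducibility, the spaces $X_c$ in any one orbit span a dense subspace, so the action is transitive. Similarly, no nonzero vector is annihilated by every $W_c$.

Fix $s\in G$, and let $Q$ be its Riesz projection for the closed left half-plane, which has finite rank. Suppose that $sc\ne c$ and $0\ne\xi\in X_c$. Choose $\eta\in W_c$ with $\eta(\xi)\neq0$, and put $f(\lambda)=\lambda\,\eta((\lambda-s)^{-1}\xi)$. Then $f(0)=0$ and $f(\infty)\ne0$, and for large $\lambda$,
\[
f(\lambda)=\sum_{n\ge0}\eta(s^n\xi)\lambda^{-n}.
\]
As $f$ is not constant, $c$ lies on a cycle of $s$ of finite length $k\ge2$, and $f$ is invariant under rotation through $2\pi/k$. If $Q\xi=0$, then $f$ is holomorphic near the closed left half-plane. The rotations of this half-plane cover $\C$, so $f$ is constant by Liouville's theorem, a contradiction.

Hence $Q$ is injective on $X_c$, and $X_c$ is finite-dimensional. The closed spans of the $X_c$ over the distinct cycles of $s$ are invariant under $Q$, and the functionals in the $W_c$ show that they are linearly independent. So $s$ has at most $\operatorname{rank}Q$ nontrivial cycles, and moves only finitely many points.

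If $C$ has more than one element, then each point is moved by one of finitely many generators. Then $C$ is finite and $\X$ is finite-dimensional, which is false.
\end{proof}

\section{Groups with Unimodular Spectrum}

In this section we replace an irreducible group with unimodular spectrum by a group of isometries. For a semigroup $S$, let $\widehat S$ denote the closed absolutely convex hull of $S\cup\{I\}$, which is again a semigroup.

\begin{lem}\label{lem:hull}
If a semigroup $S\subseteq\G(\X)$ has unimodular spectrum, then $r(c)\le1$ for all $c\in\widehat S$.
\end{lem}

\begin{proof}
If $c$ is an absolutely convex combination of a finite set $M\subseteq S\cup\{I\}$, then $\|c^n\|$ is at most the largest norm of a product of $n$ elements of $M$. So $r(c)\le1$ by Theorem \ref{thm:bw}. The general case follows by continuity of the spectrum.
\end{proof}

We will need Kolchin's theorem for $\G(\X)$, and we prove it for semigroups. The argument is modelled on the resolvent proof of Gelfand's theorem on isometries with one-point spectrum, with the spectral radius in place of the norm. Subharmonicity is used in the manner of \cite[Section 3]{kr}.

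\begin{thm}\label{thm:kol}
A semigroup $S\subseteq\G(\X)$ whose elements all have spectrum $\{1\}$ is triangularizable.
\end{thm}

\begin{proof}
Take $s_1,\dots,s_m\in S\cup\{I\}$ and scalars $c_i$ with $\sum c_i=0$ and $\sum|c_i|\le1$. The function
\[
F(z)=\sum_i c_i\bigl((1+z)-zs_i\bigr)^{-1}=\sum_ic_i\bigl(I-z(s_i-I)\bigr)^{-1}
\]
is entire. Expand it in powers of the $s_i$ when $|z|<|1+z|$, and in powers of the $s_i^{-1}$ when $|z|>|1+z|$. Lemma \ref{lem:hull}, applied to $S$ and to $S^{-1}$, gives
\[
r(F(z))\le\frac1{\bigl||1+z|-|z|\bigr|}=\frac{|1+z|+|z|}{|1+2\operatorname{Re}z|}.
\]
By Jensen's formula, the mean of $\log|1+2\operatorname{Re}z|$ over any circle of radius $R$ is at least $\log R$. Hence
\[
r(F(z_0))\le(2R+2|z_0|+1)/R
\]
for all $z_0$ and $R$. So the subharmonic function $r(F)$ is bounded, and is therefore constant. Since $F(0)=0$, every $F(z)$ is quasinilpotent, and hence so is the compact operator $F'(0)=\sum c_is_i$.

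The operators $\sum c_is_i$ with $\sum c_i=0$ thus form an algebra of compact quasinilpotent operators. It contains $s-I$ for each $s\in S$, so Theorem \ref{thm:tur} applies.
\end{proof}

\begin{thm}\label{thm:renorm}
Let $\X$ be infinite-dimensional, and let $G$ be an irreducible subgroup of $\G(\X)$ with unimodular spectrum. There are a dense invariant linear subspace $V\subseteq\X$ and a $G$-invariant norm on $V$, with completion $\Y$, such that $G$ extends to an irreducible subgroup of $\G(\Y)$. Each element of $G$ has the same spectrum on $\Y$ as on $\X$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:kol}, some $a\in G$ has an eigenvalue $\nu\ne1$. Let $P$ be the corresponding Riesz projection. Let $k$ be the order of the pole of the resolvent at $\nu$, and let $N$ be the leading Laurent coefficient. For $t>1$ we have $(t-1)(t\nu-a)^{-1}\in\widehat G$. If $k\ge2$, letting $t\downarrow1$ shows that $\widehat G$ contains every multiple of $N$. Lemma \ref{lem:hull} then gives $\tr(Ng)=0$ for all $g\in G$, which is impossible. So $k=1$ and $P\in\widehat G$. It follows that
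\[
|\tr(PgPhP)|\le\operatorname{rank}P\qquad(g,h\in G).
\]
Since $PGP$ spans all operators on $\ran P$, the set $PGP$ is bounded.

Let $V$ be the linear span of $GP\X$, and put $\|v\|_\Y=\sup_{h\in G}\|Phv\|$. This is finite on $V$, is a norm by irreducibility, and is $G$-invariant. The functionals $w=\eta Ph$, with $\|\eta\|\le1$ and $h\in G$, form a norming set for the completion $\Y$. They are also continuous on $\X$ and separate its points.

Let $g\in G$, and write $g_\Y$ for its extension to $\Y$. For $v\in V$ and $|\lambda|\neq1$, the Neumann series give
\begin{equation}\label{eq:res}
w((\lambda-g_\Y)^{-1}v)=w((\lambda-g)^{-1}v).
\end{equation}
The left side is at most $\|v\|_\Y/\bigl||\lambda|-1\bigr|$ in modulus, and the right side is holomorphic off $\sigma(g)$. The function $\log\bigl||\lambda|-1\bigr|$ is locally integrable for area measure. So near any $\lambda_0\notin\sigma(g)$, the sub-mean value inequality for the logarithm bounds \eqref{eq:res} by a multiple of $\|v\|_\Y$, uniformly in $w$ and $v$. Thus the resolvent of $g_\Y$ stays bounded near $\lambda_0$, and $\sigma(g_\Y)\subseteq\sigma(g)$.

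Taking residues in \eqref{eq:res} at $\mu\in\sigma(g)\setminus\{1\}$, we get $w(Q_\mu v)=w(P_\mu v)$, where $Q_\mu$ and $P_\mu$ are the Riesz projections of $g_\Y$ and $g$. Hence $Q_\mu$ and $P_\mu$ have the same kernel in $V$, and so the same finite rank. By Lemma \ref{lem:iso}(3), $g_\Y\in\G(\Y)$, and the two spectra agree.

In particular, $P|_V$ extends to a Riesz projection of $a_\Y$ with range $P\X$, and the formula for $\|\cdot\|_\Y$ holds on all of $\Y$. A nonzero closed invariant subspace of $\Y$ is invariant under this projection, so it meets $P\X$ nontrivially. It then contains $P\X$, because $PGP$ spans all operators there, and hence it contains $V$.
\end{proof}

\section{Groups of Isometries}

In this section we identify the closure of a finitely generated irreducible group of isometries. We start with a quantitative form of the commutator lemma of Frobenius, familiar from the proof of Jordan's theorem on finite linear groups. The lower bound is the important point.

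\begin{lem}\label{lem:frob}
Let $\Y$ be any Banach space, and let $a,b\in\G(\Y)$ be noncommuting isometries within distance $1/4$ of $I$. Put $b_0=b$, $b_{n+1}=b_nab_n^{-1}a^{-1}$ and $\varepsilon_n=\|b_n-I\|$. Then there are $c,\theta>0$ such that $c\theta^n\le\varepsilon_n\le2^{-n-2}$ for all $n$.
\end{lem}

\begin{proof}
We have $\varepsilon_{n+1}=\|b_na-ab_n\|\le2\|a-I\|\varepsilon_n\le\varepsilon_n/2$, which gives the upper bound.

By Lemma \ref{lem:iso}(3), $b$ fails to commute with some Riesz projection $P=P_\mu$ of $a$. Put $a_n=b_nab_n^{-1}$, $Q=b_nPb_n^{-1}$ and
\[
d_n=\|[b_n,P]\|=\|P-Q\|\le2\varepsilon_n\le1/2.
\]
Then $d_{n+1}=\|[a_n,P]\|$. Now $Q$ is a Riesz projection of $a_n$, and the resolvents of $a_n$ and $a$ have equal norms. The contour integral for $Q$ therefore gives $\|[P,Q]\|\le Cd_{n+1}$, with $C$ independent of $n$. On the other hand, the identity
\[
(P-Q)-(P-Q)^3=[P,Q]P-Q[P,Q]
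\]
gives $\frac34d_n\le2\|[P,Q]\|$. So $d_{n+1}\ge3d_n/(8C)$, and $d_0>0$.
\end{proof}

For the rest of this section, $\Y$ is infinite-dimensional and $G$ is a finitely generated irreducible group of isometries in $\G(\Y)$.

\begin{lem}\label{lem:near}
The group $G$ contains two noncommuting elements within distance $1/4$ of $I$.
\end{lem}

\begin{proof}
Let $N$ be the normal subgroup generated by the elements within distance $1/4$ of $I$. We first show that $N$ is nontrivial.

Fix $a\in G$. Since $\sigma(a)$ is countable, there are integers $n_k\to\infty$ with $\mu^{n_k}\to1$ for all $\mu\in\sigma(a)$. Each sequence $n\mapsto\eta(a^ny)$ is bounded on $\mathbb Z$, with spectrum in $\sigma(a)$. By Loomis' theorem \cite{loo}, a bounded sequence with countable spectrum is a uniform limit of trigonometric polynomials with frequencies in that spectrum. Hence $u=a^{n_k}$ and $u^{-1}$ tend to $I$ in the weak operator topology. Consequently $Ku^{\pm1}L\to KL$ in norm whenever $K$ and $L$ are compact.

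Let $g=I+K\in G$, and put $c=ugu^{-1}g^{-1}$. Then $c-I=Dg^{-1}$, where $D=uKu^{-1}-K$. Expanding the two outer factors shows that $(c-I)^3$ is a sum of four terms, each with the same norm as
\[
Ku^{-i}g^{-1}Dg^{-1}u^{j}K
\]
for some $i,j\in\{0,1\}$. Expand $D$ here, and write $g^{-1}$ as $I$ plus a compact operator. Each resulting product consists of fixed compact operators separated by $I$, $u$ or $u^{-1}$. So the displayed operator converges in norm to its value at $u=I$, which is $0$. Thus $r(c-I)\to0$, and $c\to I$ by Lemma \ref{lem:iso}(1).

If $N$ is trivial, then for large $k$ the element $a^{n_k}$ commutes with all the generators. It is then scalar, and so equals $I$. Hence $a-I$ has finite rank by Lemma \ref{lem:iso}(3). The ranges of $a-I$, as $a$ runs over the generators, then span a nonzero finite-dimensional invariant subspace, a contradiction.

Now suppose that $N$ is abelian. Some element of $N$ has an eigenvalue $\mu\ne1$, and $N$ is diagonalizable on the range of its Riesz projection $P_\mu$, being a commuting group of isometries of a finite-dimensional space. Let $\chi$ be a character of $N$ occurring there. Its eigenspace $X_\chi\subseteq\Y$ is finite-dimensional, and is not annihilated by its eigenspace $W_\chi\subseteq\Y^*$. Lemma \ref{lem:prim}, applied to the $G$-orbit of $\chi$, shows that $X_\chi$ is $G$-invariant, again a contradiction. So $N$ is not abelian.
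\end{proof}

Let $\mathfrak g$ be the set of operators $Z$ with $e^{tZ}\in\overline G$ for all real $t$. By the Lie--Trotter product and commutator formulas, $\mathfrak g$ is a closed real Lie algebra. It consists of compact operators, and is invariant under conjugation by $G$. Since the unit sphere is not compact, the next lemma does not follow formally from the last.

\begin{lem}\label{lem:lie}
The Lie algebra $\mathfrak g$ is nonzero.
\end{lem}

\begin{proof}
Let $\mathfrak B$ be the ultrapower of the algebra of bounded operators on $\Y$ along a free ultrafilter $\omega$, and identify operators with constant sequences. The classes of sequences in $G$ form a closed bounded group in $\mathfrak B$. Let $\mathfrak L$ be its Lie algebra, defined as above. Then $\mathfrak L$ is invariant under conjugation by $G$, and its constant elements are precisely those of $\mathfrak g$. If $g_n\in G$ and $0<\varepsilon_n=\|g_n-I\|\to0$, then $Z_n=(g_n-I)/\varepsilon_n$ represents an element of $\mathfrak L$, because $g_n^{\lfloor t/\varepsilon_n\rfloor}-e^{tZ_n}\to0$.

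Let $\A$ be the linear span of $\{g-I:g\in G\}$. It is an algebra of compact operators of countable dimension, with $G\A G=\A$, and $\A\Y$ is dense. (Products of sets will denote linear spans.) By Vala's theorem \cite{vala}, the map $Z\mapsto KZL$ is compact when $K$ and $L$ are. So every element of $\A\mathfrak B\A$ is constant.

Suppose that $\mathfrak g=0$. Apply Lemma \ref{lem:frob} to the pair given by Lemma \ref{lem:near}, and put
\[
Z_n=(b_n-I)/\varepsilon_n,\qquad Z_n'=aZ_na^{-1}-Z_n.
\]
Then $\|Z_n'\|=\varepsilon_{n+1}/\varepsilon_n$, which by the lower bound does not tend to $0$. Pass to a subsequence on which it is bounded away from $0$. Every further subsequence of $(Z_n')$ represents an element of $\mathfrak L$ lying in $\A\mathfrak B+\mathfrak B\A$, and none of them converges, since $\mathfrak g=0$. We may therefore assume that the $Z_n'$ are uniformly separated, and that $KZ_n'L$ converges for all $K,L\in\A$. The class $M$ of $(Z_n'-Z_{n+1}')$ then satisfies
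\begin{equation}\label{eq:M}
0\ne M\in\mathfrak L,\qquad M\in\A\mathfrak B+\mathfrak B\A,\qquad\A M\A=0.
\end{equation}

If $M$ and $M'$ both satisfy \eqref{eq:M}, then $\A MM'$ and $MM'\A$ lie in $\A\mathfrak B\A$. Fix $g\in G$, take $M'=gMg^{-1}$, and put $E=[M,M']$. For each $h\in G$,
\[
hEh^{-1}-E=(h-I)Eh^{-1}+E(h^{-1}-I)
\]
is a constant element of $\mathfrak L$, and so is zero. Thus $E$ commutes with $G$.

Write $M=B+C$, where $B=\sum K_iB_i$ with $K_i\in\A$ and $B_i\in\mathfrak B$, and $C\in\mathfrak B\A$. In terms of representing sequences, define a compact operator $D$ on $\Y$ by
\[
Dy=\sum_i\lim_\omega K_iB_{i,n}M_ny.
\]
For $L\in\A$ we have $M^2L=BML=DL$. Using $\A M\A=0$ once more,
\[
MM'L=M^2g^{-1}L=Dg^{-1}L,\qquad M'ML=gM^2L=gDL.
\]
So $EL=(Dg^{-1}-gD)L$. Since $\A\Y$ is dense, the compact operator $Dg^{-1}-gD$ commutes with $G$, and is therefore zero.

Thus $gD=Dg^{-1}$ for all $g\in G$. This shows that $\ran D$ is invariant, and that $ghD=Dh^{-1}g^{-1}=hgD$. As $G$ is irreducible and not abelian, $D=0$. Hence $M^2\A=0$. The elements of $\A M^2$ are constant and vanish on $\A\Y$, so $\A M^2=0$ as well. Therefore $M^5=M^2(B+C)M^2=0$. Now $e^{tM}$ is a bounded polynomial in $t$, so $M=0$, contradicting \eqref{eq:M}.
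\end{proof}

The use of eigenvectors of the adjoint action to produce finite-rank operators is familiar from the theory of Lie algebras of compact operators \cite{woj,st}.

\begin{lem}\label{lem:fin}
The Lie algebra $\mathfrak g$ contains a nonzero operator of finite rank.
\end{lem}

\begin{proof}
Some $a\in G$ does not commute with $\mathfrak g$. Conjugation by $a$ is an isometry of the abstract complexification of $\mathfrak g$, suitably normed, and its spectrum lies in the countable set $\sigma(a)\sigma(a^{-1})$. By Lemma \ref{lem:iso}(1) this spectrum is not $\{1\}$. So it has an isolated point $\gamma\ne1$, which is an eigenvalue by Lemma \ref{lem:iso}(2). Hence there are $Z_1,Z_2\in\mathfrak g$, not both zero, such that $N_\pm=Z_1\pm iZ_2$ satisfy $aN_\pm=\gamma^{\pm1}N_\pm a$.

Let $O$ be a neighbourhood of $1$ disjoint from $\gamma O$, and let $Q$ be the finite-rank Riesz projection of $a$ for $\sigma(a)\setminus O$. Then $(I-Q)N_\pm(I-Q)$ intertwines two operators with disjoint spectra, so it is zero. Thus $N_\pm$, $Z_1$ and $Z_2$ have finite rank.
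\end{proof}

\begin{thm}\label{thm:isom}
Let $G$ be a finitely generated irreducible group of isometries in $\G(\Y)$, with $\Y$ infinite-dimensional. Then $\Y$ has an equivalent $G$-invariant Hilbert space norm, for which $\overline G$ is a classical group.
\end{thm}

\begin{proof}
Let $\mathfrak f$ be the real Lie algebra of finite-rank elements of $\mathfrak g$, and let $\D$ be the complex associative algebra it generates.

\emph{Step 1: the structure of $\D$.} Finitely many elements $Z_i\in\mathfrak f$ generate a finite-dimensional algebra $\D_0$, and the operators $e^{tZ_i}$ generate a bounded group in $\C I+\D_0$. Averaging over the closure of this group gives an inner product on $\C I+\D_0$ for which left multiplication by each $Z_i$ is skew-adjoint. So $\D_0$ is a C*-algebra with $Z_i^*=-Z_i$. These involutions are compatible. Thus $\D$ is a directed union of finite-dimensional C*-algebras, and conjugation by an element of $G$ is a $*$-automorphism of $\D$.

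Let $e\in\D$ be a nonzero projection of least rank $m$, so that $e\D e=\C e$. Give $V=\D e$ the inner product defined by $y^*x=\langle x,y\rangle e$. The ideal $\mathcal I=\D e\D$ is spanned by the elements $xy^*$ with $x,y\in V$. It acts faithfully on $V$ as the simple algebra spanned by the maps $\langle\cdot,y\rangle x$.

The conjugates $\mathcal I_c$ of $\mathcal I$ under $G$ are minimal ideals of $\D$, so distinct ones have product zero. Lemma \ref{lem:prim}, applied to $X_c=\mathcal I_c\Y$ and $W_c=\Y^*\mathcal I_c$, shows that $\mathcal I$ is $G$-invariant. Hence $\mathcal I\Y$ is dense. If $d\in\D$, then $d$ has finite rank, so $d\Y=d\mathcal I\Y\subseteq\mathcal I\Y$. Some projection $p\in\mathcal I$ acts as the identity on $d\Y$, and so $d=pd\in\mathcal I$. Therefore $\D=\mathcal I$.

The map $x\otimes y\mapsto xy$ identifies $V\otimes e\Y$ with the dense subspace $\D\Y$, and $\D$ acts on the first factor. In particular, $V$ is infinite-dimensional.

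\emph{Step 2: the structure of $\mathfrak f$.} The complex Lie algebra $\mathfrak f+i\mathfrak f$ generates $\D$, so Theorem \ref{thm:bar} applies to its action on $V$. Its skew-adjoint part is $\mathfrak f$. In case (1) of that theorem we have $\D=V\otimes\Pi$, so $\mathfrak f$ contains all skew-adjoint elements of $\D$ with trace zero on $V$.

In case (2), let $\Phi$ be the bilinear form. The skew maps $\Phi(\cdot,u)v\mp\Phi(\cdot,v)u$ belong to $\D$, so $\Phi(x,u)=\langle x,Ju\rangle$ for some injective conjugate-linear map $J$ on $V$. A skew-adjoint map is skew for $\Phi$ if and only if it commutes with $J$. Thus $\mathfrak f$ consists of all skew-adjoint elements of $\D$ commuting with $J$. Moreover, $J^2$ commutes with $\D$, so it is scalar. Since $\|Ju\|^2=\pm\langle u,J^2u\rangle$, we may rescale so that $J$ is isometric and $J^2=\pm I$.

\emph{Step 3: the norm.} Choose an inner product on $e\Y$, and give $V\otimes e\Y$ the Hilbert tensor norm. The group $\Gamma$ generated by $\exp\mathfrak f$ is isometric for this norm and for the norm of $\Y$. Every vector of $V\otimes e\Y$ lies in $F\otimes e\Y$ for some $2m$-dimensional subspace $F\subseteq V$, which in case (2) we take to be $J$-invariant.

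By Step 2, $\Gamma$ contains the special unitary group of every finite-dimensional subspace of $V$ in case (1). In case (2) it contains the special orthogonal or compact symplectic group of every $J$-invariant one. So $\Gamma$ acts transitively on the subspaces $F$. The two norms are equivalent on one finite-dimensional space $F\otimes e\Y$, and hence everywhere. Thus $\Y$ is isomorphic to $\Hi\otimes\C^m$, where $\Hi$ is the completion of $V$.

\emph{Step 4: the group.} The commutant of $\D$ is $I\otimes M_m(\C)$. For $T$ in this commutant and $g\in G$, the operator $gTg^{-1}-T$ is compact and lies in the commutant, so it is zero. By irreducibility, $m=1$.

Conjugation by $g$ preserves adjoints in $\D$, so $g^*g$ commutes with $\D$. In case (2), so does $gJg^{-1}J^{-1}$. Both operators are therefore scalar, and they lie in $\G(\Hi)$, so they equal $I$. Hence $G\subseteq\U(\Hi)$, and in case (2) $G$ commutes with $J$.

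Finally, $\mathfrak f$ is uniformly dense in the space of compact skew-adjoint operators (commuting with $J$, in case (2)). By the spectral theorem, the exponentials of these operators exhaust the unitary group, the symplectic group, or the identity component of the orthogonal group, as the case may be. So $\overline G$ is classical.
\end{proof}

\section{Groups with Spectrum off the Unit Circle}

Throughout this section, $\X$ is infinite-dimensional, and $G$ is a finitely generated irreducible subgroup of $\G(\X)$ which does not have unimodular spectrum. We follow the strategy of Tits \cite{tits}, and use operators of minimal rank as in \cite{gm} and \cite[Chapter 8]{rr}. There are two new difficulties. The usual general position arguments rely on the Noetherian property, which is not available, and the powers of an inverse need not have any dominant direction.

Let $\mathcal S$ be the closure of $\C G$, which is a semigroup. Some $g\in G$ has $r(g)>1$, and then the operators $g^n/\|g^n\|$ have a limit point of finite rank. Let $d$ be the least rank of a nonzero element of $\mathcal S$, and let $\Sigma$ be the set of elements of $\mathcal S$ of rank $d$. A product in $\mathcal S$ with a factor in $\Sigma$ lies in $\Sigma\cup\{0\}$. In particular, if $R,T\in\Sigma$ and $RT\neq0$, then $R$ is injective on $\ran T$. By irreducibility, for any nonzero operators $R$ and $T$ there is $u\in G$ with $RuT\ne0$.

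\begin{defn}
An element $g\in G$ is \emph{proximal} if some circle centred at $0$ misses $\sigma(g)$, and the Riesz projection $P_g$ for the exterior of this circle has rank $d$.
\end{defn}

Let $g$ be proximal, and put $r=r(g)$. The circle must surround $1$, so $r>1$. The restriction of $g/r$ to $\ran P_g$ is diagonalizable with unimodular eigenvalues, since otherwise its normalized powers would have a singular limit point, giving an element of $\mathcal S$ of smaller rank. Hence $P_g\in\Sigma$, and for some $\delta<1$,
\begin{equation}\label{eq:prox}
(g/r)^n=A_n+O(\delta^n),\qquad A_n=(g/r)^nP_g,
\end{equation}
where the restrictions of the $A_n$ to $\ran P_g$ and their inverses are uniformly bounded. Consequently, for $R,T\in\Sigma$, $\xi\in\X$ and $\eta\in\X^*$,
\begin{equation}\label{eq:large}
\begin{aligned}
RP_g\ne0,\ P_g\xi\ne0\quad&\Longrightarrow\quad Rg^n\xi\ne0\ \text{ for all large }n,\\
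\eta P_g\ne0,\ P_gT\ne0\quad&\Longrightarrow\quad \eta g^nT\ne0\ \text{ for all large }n.
\end{aligned}
\end{equation}

\begin{lem}\label{lem:exist}
Let $R,T\in\Sigma$ with $RT\ne0$. Let $\eta$ be a functional or an operator with $\eta T\ne0$, and let $\xi$ be a vector or an operator with $R\xi\ne0$. Then there is a proximal $g$ with $\eta P_g\ne0$ and $P_g\xi\ne0$.
\end{lem}

\begin{proof}
Choose $u\in G$ with $S=TuR\ne0$. Then $S$ has range $\ran T$ and kernel $\ker R$, and these subspaces are complementary. The projection $P$ onto the first along the second is the Riesz projection of $S$ for its nonzero spectrum, and $\eta P\neq0$ and $P\xi\ne0$. If $c_ng_n\to S$, with $c_n\in\C$ and $g_n\in G$, then $g_n$ is proximal for large $n$, and $P_{g_n}\to P$.
\end{proof}

\begin{lem}\label{lem:link}
For $T\in\Sigma$ and $0\ne\xi\in\X$, there is $R\in\Sigma$ with $RT\ne0$ and $R\xi\ne0$. For $R\in\Sigma$ and $0\ne\eta\in\X^*$, there is $T\in\Sigma$ with $RT\ne0$ and $\eta T\ne0$.
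\end{lem}

\begin{proof}
Form a bipartite graph on two copies of $\Sigma$, joining $R$ in the first to $T$ in the second when $RT\ne0$. It has no isolated vertices, and $G$ acts on it by $R\mapsto Rg^{-1}$ and $T\mapsto gT$. For a component $c$, let $X_c$ be the span of the ranges of its vertices $T$, and let $W_c$ be the span of the spaces $\X^*R$ for its vertices $R$. By Lemma \ref{lem:prim}, the graph is connected.

Let $Y(T)$ be the intersection of the kernels of the neighbours of $T$, and let $Y'(R)$ be the closed span of the ranges of the neighbours of $R$. We must show that $Y(T)=0$ and $Y'(R)=\X$.

Suppose that $R_1T_1$, $R_2T_1$ and $R_2T_2$ are nonzero. By Lemma \ref{lem:exist}, there is a proximal $g$ with $R_1P_g\ne0$ and $P_gT_2\ne0$. Then $R_1g^nT_2\ne0$ for large $n$. For such $n$ we have
\[
g^nY(T_2)\subseteq\ker R_1,\qquad g^n\ran T_2\subseteq Y'(R_1).
\]
By \eqref{eq:runge}, these inclusions also hold for $n=0$. Letting $R_1$ vary over the neighbours of $T_1$ gives $Y(T_2)\subseteq Y(T_1)$. Letting $T_2$ vary over the neighbours of $R_2$ gives $Y'(R_2)\subseteq Y'(R_1)$.

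By connectedness, $Y$ and $Y'$ are constant, so their values are closed $G$-invariant subspaces. Since $Y(T)\neq\X$ and $Y'(R)\neq0$, the result follows.
\end{proof}

Call a subset of $G$ \emph{basic} if it, or the set of its inverses, has the form $\{h:Rh\xi\ne0\}$ or $\{h:\eta hT\ne0\}$, where $R,T\in\Sigma$ and $\xi$ and $\eta$ are nonzero. The next lemma is our substitute for Zariski connectedness.

\begin{lem}\label{lem:generic}
Any finite family of basic sets has nonempty intersection.
\end{lem}

\begin{proof}
Let $\mathcal O$ be the unital algebra of functions on $G$ generated by all $h\mapsto\eta(h^{\pm1}\xi)$. If $f\in\mathcal O$ and $g,h\in G$, then $f(hg^n)=\varphi(\Theta^nz)$ for some vector $z$ and functional $\varphi$, where $\Theta$ is a finite direct sum of tensor products of copies of $g^{\pm1}$. By \eqref{eq:runge}, if $f(hg^n)=0$ for all large $n$, then $f(h)=0$.

We claim that if $f\in\mathcal O$ vanishes on a basic set $U$, then $f=0$. Since $\mathcal O$ is invariant under inversion, we may assume that $U$ itself has one of the two stated forms. Fix $h\in G$.

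In the first case, choose $T\in\Sigma$ with $RhT\ne0$. By Lemma \ref{lem:link}, there is $R'\in\Sigma$ with $R'T\neq0$ and $R'\xi\ne0$. Lemma \ref{lem:exist} then gives a proximal $g$ with $RhP_g\ne0$ and $P_g\xi\ne0$. In the second case, the other half of Lemma \ref{lem:link} gives in the same way a proximal $g$ with $\eta hP_g\ne0$ and $P_gT\ne0$. In both cases $hg^n\in U$ for large $n$, by \eqref{eq:large}. So $f(h)=0$, proving the claim.

Now suppose that $0\neq f\in\mathcal O$ vanishes off $U_1\cap\dots\cap U_{k-1}$. By the claim, $f(h)\ne0$ for some $h\in U_k$. There is $f'\in\mathcal O$ with $f'(h)\neq0$ which vanishes off $U_k$. Then $ff'\ne0$ vanishes off $U_1\cap\dots\cap U_k$, and the lemma follows by induction.
\end{proof}

\begin{lem}\label{lem:bi}
There is $x\in G$ such that $x$ and $x^{-1}$ are both proximal.
\end{lem}

\begin{proof}
Fix a proximal $g$, put $P=P_g$ and $\rho=r(g^{-1})$, and let $r$, $\delta$ and $A_n$ be as in \eqref{eq:prox}. Let $\varepsilon>0$ be small, and such that the circle of radius $\theta=(1-\varepsilon)\rho$ misses $\sigma(g^{-1})$. Let $Q\ne0$ be the Riesz projection of $g^{-1}$ for the exterior of this circle. Below, the constants implied by $O(\varepsilon)$ are absolute.

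By Lemma \ref{lem:generic}, there is $h_1\in G$ with $Ph_1^{\pm1}Q\ne0$ for both signs. Choose $\eta_\pm\in\X^*Ph_1^{\pm1}$ with $\eta_\pm Q\ne0$. By the same lemma, there is $h_2\in G$ with $\eta_\pm Qh_2^{\pm1}P\ne0$. Choose $\xi_\pm\in h_2^{\pm1}P\X$ with $\eta_\pm(Q\xi_\pm)\ne0$, and put $f_\pm(n)=\eta_\pm(g^{-n}\xi_\pm)$.

We first show that these two sequences can be made large simultaneously. Let $\Theta=g^{-1}\otimes g^{-1}$ and $\varphi=\eta_+\otimes\eta_-$. Choose $t$ with $(1-\varepsilon)\theta^2<t<\theta^2$ such that the circle of radius $t$ misses $\sigma(\Theta)$, and let $Q'$ be the Riesz projection of $\Theta$ for its exterior. Suppose that
\[
\limsup_{n\to\infty}|f_+(n)f_-(n+j)|^{1/n}<t\qquad\text{for every }j\in\mathbb Z.
\]
If $z=g^{-i}\xi_+\otimes g^{-j}\xi_-$, then $\varphi((\lambda-\Theta)^{-1}z)$ extends holomorphically to a neighbourhood of $\{|\lambda|\ge t\}$, so $\varphi(Q'z)=0$. Since $Q$ is a limit of polynomials in $g^{-1}$, it follows that $\varphi(Q'(Q\xi_+\otimes Q\xi_-))=0$. But $Q'(Q\otimes Q)=Q\otimes Q$, because $t<\theta^2$. This contradicts the choice of $\xi_\pm$.

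So the upper limit is at least $t$ for some $j$. Since $\|g^{-n}\|\le\rho^ne^{\varepsilon n}$ for large $n$, there are arbitrarily large $n$ for which both
\begin{equation}\label{eq:both}
\|Ph_1g^{-n}h_2P\|\ge\rho^ne^{-O(\varepsilon)n}\quad\text{and}\quad
\|Ph_1^{-1}g^{-n-j}h_2^{-1}P\|\ge\rho^ne^{-O(\varepsilon)n}.
\end{equation}
For such $n$, put $x=g^{n+j}h_1g^{-n}h_2$. By \eqref{eq:prox},
\[
r^{-n-j}\rho^{-n}x=R+E,\qquad R=\rho^{-n}A_{n+j}h_1g^{-n}h_2,
\]
where $\|R\|\le e^{O(\varepsilon)n}$ and $\|E\|\le\delta^ne^{O(\varepsilon)n}$.

The set $P\mathcal SP$ is a closed cone of operators on $\ran P$, and its nonzero elements are invertible there. By compactness, their condition numbers are bounded. So by \eqref{eq:both}, the restriction $B$ of $R$ to $\ran P$ is invertible, with $\|B^{-1}\|\le e^{O(\varepsilon)n}$. Since $R$ maps into $\ran P$, it has exactly $d$ eigenvalues outside the circle $|\lambda|=1/(2\|B^{-1}\|)$, counted with multiplicity. On this circle,
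\[
\|(\lambda-R)^{-1}\|=\bigl\|\lambda^{-1}\bigl(I+(\lambda-B)^{-1}R\bigr)\bigr\|\le e^{O(\varepsilon)n}.
\]
As $\delta$ does not depend on $\varepsilon$, we may assume that $\varepsilon$ was chosen so small that $\|E\|\,\|(\lambda-R)^{-1}\|<1$ on the circle for large $n$. The Riesz projection of $R+sE$ for its exterior then has rank $d$ for $0\le s\le1$. So $x$ is proximal.

The element $x^{-1}$ is conjugate to $g^nh_1^{-1}g^{-n-j}h_2^{-1}$, and the same argument applies to it, using the second inequality in \eqref{eq:both}.
\end{proof}

\begin{thm}\label{thm:free}
There are $x,h\in G$ with the following property. For each $c>1$ and all sufficiently large $N$, the elements $x^N$ and $hx^Nh^{-1}$ freely generate a free group in which every element other than $I$ has spectral radius at least $c$.
\end{thm}

\begin{proof}
Let $x$ be as in Lemma \ref{lem:bi}, and put $P_\pm=P_{x^{\pm1}}$ and $E_\pm=\ran P_\pm$. By Lemma \ref{lem:generic}, there is $h\in G$ such that all eight operators $P_\alpha h^{\pm1}P_\beta$ are nonzero, where $\alpha,\beta\in\{+,-\}$. Then each $P_\alpha h^{\pm1}$ is injective on $E_+$ and on $E_-$. So there are $\varepsilon,\kappa>0$ such that $\|P_\alpha h^{\pm1}v\|\ge\kappa\|v\|$ for all $v$ in the cone
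\[
\mathcal C=\{v:\operatorname{dist}(v,E_+\cup E_-)\le\varepsilon\|v\|\}.
\]
By \eqref{eq:prox}, if $N$ is large and $|m|\ge N$, then $x^mh^{\pm1}$ maps $\mathcal C$ into itself and multiplies norms on $\mathcal C$ by at least $c$. Any product of operators of this form therefore has spectral radius at least $c$. So does $x^m$, if $N$ is large enough. Every nontrivial reduced word in $x^N$ and $hx^Nh^{-1}$ is conjugate to an element of one of these two kinds.
\end{proof}

\section{Spectral Conditions and Triangularization}

We can now assemble our main result.

\begin{thm}\label{thm:main}
Let $\X$ be an infinite-dimensional Banach space, and let $G$ be a finitely generated irreducible subgroup of $\G(\X)$.
\begin{enumerate}
\item If $G$ does not have unimodular spectrum, then it contains a free subgroup of rank two which is discrete in the uniform topology.
\item If $G$ has unimodular spectrum, then it preserves an inner product on a dense invariant linear subspace of $\X$. On the completion, $G$ acts with the same spectra as on $\X$, and is uniformly dense in a classical group.
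\item If $G$ is bounded, then $\X$ has an equivalent Hilbert space norm for which $\overline G$ is a classical group.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) is Theorem \ref{thm:free} with $c=2$. Part (2) follows from Theorems \ref{thm:renorm} and \ref{thm:isom}. For (3), apply Theorem \ref{thm:isom} to the equivalent norm $\sup_{g\in G}\|g\xi\|$.
\end{proof}

For unitary operators this gives an analogue of Burnside's theorem in which no linear combinations are taken.

\begin{cor}
Let $\Hi$ be an infinite-dimensional Hilbert space. A finite subset of $\U(\Hi)$ which has no nontrivial closed invariant subspace, and commutes with no antiunitary operator, generates a uniformly dense subgroup of $\U(\Hi)$.
\end{cor}

\begin{proof}
Two equivalent invariant inner products differ by an operator commuting with the group, so they are proportional. Now apply Theorem \ref{thm:main}(3).
\end{proof}

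This applies to the pair in Example \ref{ex}, since $e^i$ is an eigenvalue of $a$ while $e^{-i}$ is not.

To treat reducible groups, we have to control infinitely many finite-dimensional gaps at once.

\begin{lem}\label{lem:small}
Let $G$ be an irreducible group of $n\times n$ matrices with a solvable subgroup of finite index. If $G$ is generated by matrices whose eigenvalues lie within $1/8$ of $1$, then $n=1$.
\end{lem}

\begin{proof}
By the Lie--Kolchin--Mal'cev theorem, $G$ has a triangularizable normal subgroup $A$ of finite index. By Clifford's theorem, $A$ is diagonalizable and $G$ permutes its weight spaces transitively. A generator cannot move a weight space, since it would have trace zero on the sum of the spaces in a nontrivial cycle, whereas its eigenvalues have positive real part. So $A$ consists of scalars.

After rescaling each element by a positive number and choosing a suitable inner product, we obtain a unitary group with generators within distance $1/4$ of $I$. Its centre has finite index, so its commutator subgroup is finite by Schur's theorem. By Lemma \ref{lem:frob}, two noncommuting generators would give infinitely many distinct commutators. So $G$ is abelian, and $n=1$.
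\end{proof}

\begin{thm}\label{thm:alt}
Let $\X$ be any Banach space, and let $G$ be a finitely generated subgroup of $\G(\X)$. Then at least one of the following holds.
\begin{enumerate}
\item $G$ has a triangularizable subgroup of finite index.
\item $G$ contains a free subgroup of rank two.
\item $G$ acts irreducibly and with unimodular spectrum on an infinite-dimensional quotient of closed invariant subspaces, and thereby maps onto a uniformly dense subgroup of a classical group.
\end{enumerate}
\end{thm}

\begin{proof}
Take a maximal chain of closed $G$-invariant subspaces. It is complete, and $G$ acts irreducibly on each gap. If some gap is infinite-dimensional, then Theorem \ref{thm:main} gives (2) or (3), since free subgroups lift from quotient groups.

Suppose that all gaps are finite-dimensional and that (2) fails. By Tits' theorem \cite{tits}, the group induced on each gap has a solvable subgroup of finite index. For each generator $s$, the compact operator $K=s-I$ induces an operator of norm greater than $1/8$ on only finitely many gaps. Otherwise there would be unit vectors $y_i$, one in the upper member of each such gap, with the $Ky_i$ at mutual distance greater than $1/8$.

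By Lemma \ref{lem:small}, all but finitely many gaps are one-dimensional. Some subgroup of finite index is triangularizable on each of the remaining gaps, and refining the chain there gives (1).
\end{proof}

\begin{cor}
A finitely generated subgroup of $\G(\X)$ which satisfies a nontrivial law has a triangularizable subgroup of finite index. In particular, this is true of finitely generated solvable subgroups.
\end{cor}

\begin{proof}
A law passes to quotients and to closures. Each classical group contains $SO(3)$, and hence a free group of rank two. So cases (2) and (3) of Theorem \ref{thm:alt} are impossible.
\end{proof}

We conclude with the spectral conditions studied in \cite{rad,kr}. A family of operators has \emph{submultiplicative spectrum} if $\sigma(gh)\subseteq\sigma(g)\sigma(h)$ for all $g$ and $h$ in the family. It has \emph{sublinear spectrum} if $\sigma(g+\lambda h)\subseteq\sigma(g)+\lambda\sigma(h)$ for all such $g,h$ and all $\lambda\in\C$.

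\begin{cor}\label{cor:subm}
If $\X$ is infinite-dimensional, then a finitely generated subgroup of $\G(\X)$ with submultiplicative spectrum is reducible.
\end{cor}

\begin{proof}
Suppose that the group is irreducible. If it does not have unimodular spectrum, then Theorem \ref{thm:free} gives $r(x^Nhx^{-N}h^{-1})\to\infty$. But submultiplicativity bounds this quantity by $r(h)r(h^{-1})$.

If it has unimodular spectrum, then by Theorem \ref{thm:main}(2) and the continuity of the spectrum, some classical group has submultiplicative spectrum. This is false, since $SO(3)$ contains two involutions whose product has order three.
\end{proof}

\begin{cor}
Every subgroup of $\G(\X)$ with sublinear spectrum is triangularizable.
\end{cor}

\begin{proof}
An algebra of compact operators is triangularizable if and only if all its commutators are quasinilpotent \cite[Chapter 7]{rr}. So we may assume that the group is finitely generated. Take a maximal chain of closed invariant subspaces. Sublinearity for $g$ and $h$ is equivalent to sublinearity for the compact operators $g-I$ and $h-I$, and so it passes to each gap \cite[Corollary 8.4.2]{rr}.

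A group with sublinear spectrum has submultiplicative spectrum. Indeed, if $\mu\in\sigma(gh)$, then $g-\mu h^{-1}$ is not invertible, so $0\in\sigma(g)-\mu\sigma(h^{-1})$. By Corollary \ref{cor:subm}, each gap is finite-dimensional. It is then one-dimensional, because a semigroup of matrices with sublinear spectrum is triangularizable \cite{rad}.
\end{proof}

\end{document}
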